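\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,a4wide,parskip,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\SH}{SH}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\tr}{tr}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ce}[1]{\lceil #1\rceil}

\title{Symplectic cohomology and small resolutions:\\ weighted homogeneous singularities and cusps}
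\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a closed formula for the symplectic cohomology of the Milnor fibre of every isolated weighted homogeneous compound Du Val singularity. For all these singularities we deduce the conjecture of Evans and Lekili relating small resolutions to symplectic cohomology of constant rank, as well as its refinement by Lekili and Ueda. We then show that both conjectures are false in general: infinitely many suspended cusp singularities have a small resolution and symplectic cohomology of unbounded rank. The same calculation tells apart the contact structures on the links of all suspended cusps.
\end{abstract}

\section{Introduction}

\subsection{Small resolutions}

A 3-fold singularity is \emph{compound Du Val (cDV)} if its general hyperplane section is an ADE surface singularity. Reid \cite{Reid} showed that isolated cDV singularities are the same thing as Gorenstein terminal 3-fold singularities. All singularities in this paper are isolated. Some of them admit a \emph{small resolution}, that is, one whose exceptional set is a curve.

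The Milnor fibre $V$ of an $n$-dimensional hypersurface singularity is a Liouville domain which fills the link. We take its symplectic cohomology over $\C$, graded so that an orbit of Conley--Zehnder index $j$ has degree $n-j$, and we record the ranks in the series
\[P_V(t)=\sum_d\dim\SH^d(V)\,t^{n-d}.\]
Evans and Lekili proposed that these ranks detect small resolutions.

\begin{conj}[{\cite[Conjecture 1.4]{EL}}]\label{conj:EL}
A cDV singularity has a small resolution with $\ell$ irreducible exceptional curves if and only if $\dim\SH^d(V)=\ell$ for all $d<0$.
\end{conj}

Lekili and Ueda extended this to partial resolutions.

\begin{conj}[{\cite[Conjecture 5.3]{LU3}}]\label{conj:LU}
Let $Y$ be a small $\Q$-factorialisation of a cDV singularity, with $\ell$ irreducible exceptional curves. Let $V_1,\dots,V_m$ be the Milnor fibres of the singular points of $Y$. Then, for all $d<0$,
\begin{equation}\label{eq:add}
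\dim\SH^d(V)=\ell+\sum_{j=1}^m\dim\SH^d(V_j).
\end{equation}
\end{conj}

The evidence so far comes from mirror symmetry for invertible polynomials. Lekili and Ueda treated simple singularities \cite{LU2} and Brieskorn--Pham singularities of type $cA_n$ \cite{LU3}. The main theorem of \cite{EL} verifies Conjecture \ref{conj:EL} for six families, one of them conditionally. Adaloglou, Pasquotto and Zanardini \cite{APZ} proved both conjectures for weighted homogeneous singularities of type $cA_n$, and Fang and Yu \cite{FY} studied further weighted homogeneous examples. In another direction, Gathercole and Simeonov \cite{GS} prove that the negative part of symplectic cohomology is periodic for positively monotone orbifold divisor complements. They also compute the positive $S^1$-equivariant theory when the orbit spaces have no odd cohomology.

We will prove both conjectures for weighted homogeneous singularities of every type, and disprove both in general.

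\subsection{Weighted homogeneous singularities}

Let $F\in\C[x_1,\dots,x_4]$ have an isolated critical point at the origin. Suppose that there are rational weights $0<q_i<1$ for which every monomial of $F$ has degree $1$. Put $X=F^{-1}(0)$ and $V=F^{-1}(1)$, and let $\mu$ be the Milnor number. For each integer $k\geq1$, set
\[I_k=\{i: kq_i\in\Z\},\qquad \delta_k=\sum_i\big(\fl{kq_i}+\ce{kq_i}\big)-2k.\]
Restrict $F$ to the coordinate subspace $\C^{I_k}$. Let $h_k$ be the dimension of the monodromy-invariant part of the reduced cohomology of the Milnor fibre of this restriction, with $h_k=1$ if $I_k=\emptyset$. By Milnor and Orlik \cite{MO}, $h_k$ is an explicit function of the weights. Define
\[c_X(t)=\sum_{k\geq1}h_k\,t^{\delta_k}.\]

\begin{thm}\label{thm:formula}
If $0\in X$ is a weighted homogeneous cDV singularity, then $\delta_k\geq2$ whenever $h_k\neq0$, and
\[P_V(t)=\mu+(1+t)\,c_X(t).\]
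\end{thm}

\begin{thm}\label{thm:conj}
Let $0\in X$ be a weighted homogeneous cDV singularity.
\begin{enumerate}
\item[(a)] Equation \eqref{eq:add} holds for all $d\leq1$ and for every small modification $Y\to X$ with $Y$ normal. In particular, Conjecture \ref{conj:LU} holds for $X$.
\item[(b)] Both directions of Conjecture \ref{conj:EL} hold for $X$.
\end{enumerate}
\end{thm}

\begin{exm}
If $X$ has a small resolution with $\ell$ curves, then $\SH^d(V)$ has rank $\mu$ for $d=3$, rank $\ell$ for $d\leq1$, and vanishes otherwise. This covers all six families of \cite[Theorem 1.8]{EL}.\footnote{For the second family, $\mu=\ell(k(\ell-1)+1)$. This is one more than the rank of $\SH^3$ printed in the arXiv version of \cite{EL}.} In particular, the calculation for Laufer's singularities $x_1^3+x_1x_2^{2k+1}+x_2x_3^2+x_4^2$ becomes unconditional.
\end{exm}

\begin{exm}\label{exm:cubic}
For $x_1^3+x_2^3+x_3^3+x_4^2$ we get $c_X=(t^2+2t^3+t^4)/(1-t^6)$. The ranks in degrees $1,0,-1,\dots$ repeat the pattern $1,3,3,1,0,0$.
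\end{exm}

\begin{rmk}
The proof does not use mirror symmetry, and $F$ need not be invertible. From \cite{EL} we borrow the idea of identifying the algebra of vanishing cycles with a trivial extension algebra by proving that $\HH^2$ vanishes. To calculate the Hochschild cohomology of the trivial extension, we add many squares to $F$. This pulls its weight spaces so far apart that each can be read off from Reeb dynamics. The sum over $k$, and the telescoping which produces it, resemble the Landau--Ginzburg/Calabi--Yau correspondence of Chiodo and Ruan \cite{CR}. The comparison between indices and discrepancies goes back to McLean \cite{McLean}.
\end{rmk}

\subsection{Suspended cusps}

Let $p=(p_1,p_2,p_3)$ be a triple of positive integers with $\kappa:=1-\sum_i1/p_i>0$. Let $V_p$ be the Milnor fibre at the origin of
\[X_p=\{x^{p_1}+y^{p_2}+z^{p_3}+xyz+w^2=0\}.\]
This is a cDV singularity. If some $p_i=2$, its quadratic part has rank two, so it has type $cA$. Otherwise its cubic part is reduced, so it has type $cD_4$. For $j\geq1$, put
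\[g_j=j-1-\sum_i\fl{j/p_i},\qquad \varepsilon_j=\#\{i: p_i\text{ is even and divides }j\}.\]

\begin{thm}\label{thm:cusp}
We have $P_{V_p}(t)=p_1+p_2+p_3-1+(1+t)\,c_p(t)$, where
\[c_p(t)=t^2+\sum_{j=2,4,6,\dots}\big((g_{j+1}+\varepsilon_j)\,t^j+g_j\,t^{j+1}\big).\]
In particular, $\dim\SH^{-j}(V_p)=2\kappa j+O(1)$ as $j\to\infty$.
\end{thm}

\begin{cor}\label{cor:false}
Each singularity in the following table has a small resolution with $\ell$ irreducible exceptional curves, and the ranks of $\SH^d(V_p)$ for $d<0$ are unbounded. Hence Conjectures \ref{conj:EL} and \ref{conj:LU} are false.
\begin{center}
\begin{tabular}{llcc}
\toprule
$p$ & Range & Type & $\ell$\\
\midrule
$(3,3,2m)$ & $m\geq2$ & $cD_4$ & $1$\\
$(2,3,2m)$ & $m\geq4$ & $cA_2$ & $2$\\
$(2,2l,2m)$ & $m\geq l\geq2$, $m\geq3$ & $cA_3$ & $3$\\
\bottomrule
\end{tabular}
\end{center}
\end{cor}

\begin{exm}
Here are the ranks of $\SH^{-j}(V_p)$ for the first member of each family.
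\begin{center}
\begin{tabular}{l*{13}{c}}
\toprule
$j$ &1&2&3&4&5&6&7&8&9&10&11&12&13\\
\midrule
$(3,3,4)$ &3&2&1&1&1&2&3&3&3&2&1&3&5\\
$(2,3,8)$ &2&2&2&2&2&2&2&2&2&2&2&3&4\\
$(2,4,6)$ &3&3&3&3&3&3&3&4&5&4&3&4&5\\
\bottomrule
\end{tabular}
\end{center}
\end{exm}

\begin{rmk}
The symplectic input for Theorem \ref{thm:cusp} is the description of the wrapped Fukaya category of $V_p$ due to Li \cite{Li} and Keating \cite{Keating}. Corollary \ref{cor:false} refutes the implication from small resolution to constant rank. We do not know whether the reverse implication holds for all cDV singularities.
\end{rmk}

\subsection{Contact structures on the links}

\begin{thm}\label{thm:contact}
The links of $X_p$ and $X_{p'}$ are contactomorphic only if $p'$ is a permutation of $p$. None of them is contactomorphic to the link of a weighted homogeneous cDV singularity.
\end{thm}

A small resolution with $\ell$ curves forces the link to be diffeomorphic to $\sharp_\ell(S^2\times S^3)$ \cite[Section 1.2]{EL}. For $\ell=1,2,3$ we therefore obtain infinitely many contact structures on this manifold, all different from those of \cite{EL,APZ}.

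\section{Symplectic cohomology for weighted homogeneous polynomials}

In this section we prove Theorem \ref{thm:formula}. Since $X$ is canonical, we have $a:=\sum_iq_i-1>0$. Note that $\delta_k=2ak+O(1)$.

\subsection{Fixed loci}

For the moment, allow $F$ to have any number $n+1$ of variables. For real $T>0$, put
\[I_T=\{i:Tq_i\in\Z\},\qquad Z_T=(X\cap\C^{I_T})\setminus\{0\},\qquad D_T=Z_T/\C^\times.\]
Let $L_T$ be the intersection of $Z_T$ with the unit sphere. Define
\[\sigma(T)=\sum_i\fl{Tq_i}-\fl T,\qquad e_T=\sigma(T)-\sigma(T^-)-1,\]
where $\sigma(T^-)$ is the limit from the left. Set $h_T=0$ for $T\notin\Z$. Directly from the definitions,
\begin{equation}\label{eq:delta}
\delta_T:=\sum_i\big(\fl{Tq_i}+\ce{Tq_i}\big)-\fl T-\ce T=2\sigma(T^-)+e_T+n+1.
\end{equation}
We write $P(\cdot)$ for the Poincar\'e polynomial of a space.

\begin{lem}\label{lem:loci}
If $D_T\neq\emptyset$, then $D_T$ is projective of dimension $e_T$ with quotient singularities, and
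\[P(D_T)=1+t^2+\dots+t^{2e_T}+h_Tt^{e_T},\qquad P(L_T)=1+t^{2e_T+1}+(1+t)h_Tt^{e_T}.\]
If $D_T=\emptyset$, then $(e_T,h_T)=(-1,0)$, except when $T\in\Z$ and $I_T=\emptyset$, in which case $(e_T,h_T)=(-2,1)$.
\end{lem}

\begin{proof}
If $T\notin\Z$, then $e_T=|I_T|-1$ and no monomial of $F$ is supported on $I_T$. So $D_T$ is a weighted projective space and $L_T$ is a sphere, both empty when $I_T$ is.

If $T\in\Z$, then $e_T=|I_T|-2$. No monomial of $F$ has the form $x_jx^\alpha$ with $j\notin I_T$ and $\alpha$ supported on $I_T$. Hence $F|_{\C^{I_T}}$ has an isolated critical point. Its link is $L_T$, which is empty exactly when $|I_T|\leq1$. The Wang sequence of its Milnor fibration gives $P(L_T)$, and the Gysin sequence then gives $P(D_T)$. Finally, a power of a single variable has no invariant reduced vanishing cohomology.
\end{proof}

\subsection{Arcs and discrepancies}\label{sct:arcs}

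We return to four variables. For a variety $Z$, let $[Z]$ be its virtual Poincar\'e polynomial in the variable $t^{-1}$. Thus $\LL:=[\C]=t^{-2}$, and $[D_T]=\LL^{e_T}P(D_T)$ by purity and Poincar\'e duality.

Let $Q\in Y$ be a Gorenstein canonical 3-fold germ. Choose a log resolution $f$, with exceptional divisors $E_j$ of discrepancy $a_j$ and open strata $E_J^\circ$. Batyrev's \emph{stringy invariant} \cite{Batyrev} is
\begin{equation}\label{eq:st}
\st(Y,Q)=\sum_J\,[E_J^\circ\cap f^{-1}(Q)]\prod_{j\in J}\frac{\LL-1}{\LL^{a_j+1}-1}\ \in\Z(\!(t)\!).
\end{equation}
It depends only on the analytic germ and equals $1$ at a smooth point.

By the change of variables formula \cite{DL,CNS}, $\st(Y,Q)$ is the motivic volume of the set of arcs centred at $Q$, measured with a generator $\Omega$ of the canonical sheaf. We use this in the following form. Suppose that a set of arcs is identified with the $\C[\![s]\!]$-points of a smooth model with special fibre $Y_0$, on which $\Omega$ is $s^m$ times a generator of the relative canonical sheaf. Then its volume is $[Y_0]\LL^{-m}$.

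\begin{lem}\label{lem:stringy}
We have $\st(X,0)=1+t^{-4}(1-t^2)\,c_X(t)$.
\end{lem}

\begin{proof}
The constant arc has volume zero. Sort the remaining arcs $x(s)$ by the value $T=\min_i\operatorname{ord}_s(x_i)/q_i$. Fix $T$, write $I=I_T$, and substitute
\[x_i=s^{\ce{Tq_i}}y_i,\qquad F(x)=s^{\ce T}G(y,s).\]
Here $G$ is a polynomial. The arcs with this value of $T$ are the solutions $y(s)$ of $G=0$ whose constant term lies in $Y_0=\{G(y,0)=0,\ y_I\neq0\}$. We claim that $G(y,0)$ has no critical points on $Y_0$, and that $y\mapsto y_I$ is a Zariski locally trivial fibration $Y_0\to Z_T$ with affine spaces as fibres.

Put $\eta_i=\ce{Tq_i}-Tq_i$ and $\eta=\ce T-T$. Then $G(y,0)$ consists of the monomials $y^\alpha$ of $F$ with $\sum_i\alpha_i\eta_i=\eta$. If $T\in\Z$, this is $F|_{\C^I}(y_I)$ and the claim follows. If $T\notin\Z$, then $Z_T=\C^I\setminus0$, and at each of its points some $\partial_jF$ with $j\notin I$ is nonzero. This forces $\eta_j=\eta$. So $y_j$ occurs in $G(y,0)$ only in the term $y_j\,\partial_jF(y_I)$, and we can solve for $y_j$ locally. This proves the claim.

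It follows that $[Y_0]=(\LL-1)[D_T]\LL^{2-e_T}$. Moreover
\[\Omega=\operatorname{Res}(dx/F)=s^{\sigma(T^-)+3}\operatorname{Res}(dy/G).\]
So these arcs have volume
\[(1-t^2)\,t^{2\sigma(T^-)}P(D_T)=t^{2\sigma(T^-)}-t^{2\sigma(T)}+(1-t^2)\,h_Tt^{\delta_T-4}.\]
The equality comes from \eqref{eq:delta} and Lemma \ref{lem:loci}, and it also holds when $D_T$ is empty. Now sum over $T$. The first two terms telescope to $1$, because $\sigma$ starts at $0$ and tends to infinity.
\end{proof}

\begin{cor}\label{cor:gap}
If $X$ is terminal, then $\delta_k\geq2$ whenever $h_k\neq0$.
\end{cor}

\begin{proof}
Choose $f$ to be an isomorphism away from $0$, with $f^{-1}(0)$ a divisor. In \eqref{eq:st} the strata have dimension at most $2$ and all $a_j\geq1$. So $\st(X,0)\in t^{-2}\Z[\![t]\!]$, and hence $c_X\in t^2\Z[\![t]\!]$. The $h_k$ are nonnegative, so there is no cancellation in $c_X$.
\end{proof}

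\subsection{Vanishing cycles and trivial extensions}

Let $\cB$ be a finite-dimensional, strictly unital model for the Fukaya $A_\infty$-algebra of a distinguished basis of vanishing cycles in $V$. It is an algebra over $R=\C^\mu$. Let $\cA=R\oplus\bar\cA$ be its directed subalgebra. For $r\geq0$, put $n=3+2r$ and let
\[\cT_n=\cA\oplus\cA^\vee[-n]\]
be the trivial extension. Let $V^{(r)}$ be the Milnor fibre of $F+x_5^2+\dots+x_{n+1}^2$. We need three known results.

\begin{thm}\label{thm:input}
\begin{enumerate}
\item[(i)] \textup{(Lekili--Ueda \cite[Section 6]{LU1}, using \cite{Ganatra}.)} Take a weighted homogeneous polynomial of degree $1$, with an isolated critical point, whose weights do not sum to $1$. The symplectic cohomology of its Milnor fibre is isomorphic to the Hochschild cohomology of the algebra of vanishing cycles.
\item[(ii)] \textup{(Seidel \cite[Proposition 5.1]{Seidel}.)} The $\cA$-bimodule $\cB/\cA$ is quasi-isomorphic to $\cA^\vee[-3]$.
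\item[(iii)] \textup{(Seidel \cite[Theorem 6.4 and Corollary 6.5]{Seidel}.)} For $r\geq1$, the algebra of vanishing cycles in $V^{(r)}$ is quasi-isomorphic to $\cT_n$.
\end{enumerate}
\end{thm}

Thus $\SH^*(V^{(r)})\cong\HH^*(\cT_n)$ for $r\geq1$. Give $\cT_n$ a second grading, called \emph{weight}, by putting $\cA$ in weight $0$ and $\cA^\vee[-n]$ in weight $1$. Then
\[\HH^d(\cT_n)=\prod_{k\geq0}\HH^d(\cT_n)_k,\]
where the $k$th factor is represented by cochains which lower weight by $k-1$.

\begin{lem}\label{lem:weights}
There are Laurent polynomials $b_k(t)$ with nonnegative coefficients, independent of $r$ and with exponents of size $O(k)$, such that
\[\sum_d\dim\HH^d(\cT_n)_k\,t^{n-d}=\begin{cases}\mu&k=0,\\(1+t)\,t^{2rk}\,b_k(t)&k\geq1.\end{cases}\]
\end{lem}

\begin{proof}
The natural pairing gives a bimodule isomorphism $\cT_n\cong\cT_n^\vee[-n]$ which exchanges the two weights. So $\HH^d(\cT_n)_k$ is dual to the weight $k$ part of Hochschild homology, taken in cohomological degree $n-d$. In weight $0$ this homology is $\HH_*(\cA)=R$, because $\cA$ is directed.

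Let $k\geq1$. The Euler derivation of the weight grading acts on weight $k$ as multiplication by $k$. By the Cartan homotopy formula \cite{Goodwillie}, applied to a weight-graded dg model, it also kills the image of Connes' periodicity operator. Hence that operator vanishes in weight $k$. By Connes' exact sequence, the weight $k$ Hochschild homology has Poincar\'e series $1+t$ times that of the cohomology of the complex $C_k$ of cyclic words of weight $k$ in $(\bar\cA\oplus\cA^\vee[-n])[1]$.

Cut each word in front of its $k$ letters of weight $1$. The pieces lie in the $R$-bimodule
\[\cN=\cA^\vee[1-n]\otimes_R\bigoplus_{m\geq0}\bar\cA[1]^{\otimes_Rm},\]
which is finite-dimensional by directedness. As a graded vector space,
\begin{equation}\label{eq:words}
C_k=\big(\cN^{\otimes_Rk}\otimes_{R\otimes R}R\big)_{\Z/k},
\end{equation}
where $\Z/k$ rotates the factors with Koszul signs. So $C_k$ is finite-dimensional. Increasing $r$ by one raises its degrees by $2k$ and changes no signs. We take $b_k$ to be the Poincar\'e polynomial of $H^*(C_k)$ for $r=0$.
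\end{proof}

\begin{lem}\label{lem:euler}
We have $b_k(-1)=(-1)^{\delta_k}h_k$.
\end{lem}

\begin{proof}
Let $S$ be the unipotent matrix of Euler characteristics of the morphism spaces of $\cA$. The corresponding matrix for $\cN$ is
\[M=S^{\mathsf T}\sum_{m\geq0}(1-S)^m=S^{\mathsf T}S^{-1}.\]
Consider rotation by $j$ steps in \eqref{eq:words}, and let $g=\gcd(j,k)$. The basis words which it fixes up to sign are the powers $u^{k/g}$ of closed words $u$ with $g$ factors from $\cN$. Each contributes $(-1)^{|u|}$ to its supertrace. Averaging over the group gives
\[b_k(-1)=\frac1k\sum_{j=1}^k\tr M^{\gcd(j,k)}.\]
By the Picard--Lefschetz formula, $M$ is the monodromy on $H_3(V)$, up to inversion and conjugation. The monodromy is induced by the finite order map $\phi(x)=(e^{2\pi\sqrt{-1}q_i}x_i)_i$. The Lefschetz fixed point formula therefore gives $\tr M^g=1-\chi(V^{\phi^g})$.

Now $V^{\phi^{\gcd(j,k)}}$ is the fixed locus of $\phi^j$ on $V\cap\C^{I_k}$. So the average of its Euler characteristic over $j$ is the Euler characteristic of $(V\cap\C^{I_k})/\langle\phi\rangle$. This quotient is the complement of $D_k$ in the weighted projective space of $\C^{I_k}$. By Lemma \ref{lem:loci},
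\[b_k(-1)=1-|I_k|+\chi(D_k)=(-1)^{|I_k|}h_k.\]
Finally, $\delta_k\equiv|I_k|\pmod2$.
\end{proof}

\subsection{Reeb orbits after suspension}

We use the Morse--Bott spectral sequence of Kwon and van Koert \cite[Theorem 5.4]{KvK}. It applies to a Liouville domain $W^{2n}$ with trivial tangent bundle whose Reeb flow is periodic and has complex linear linearisation. It converges to $\SH^{n-*}(W)$. Column $0$ of its first page is $H^{n-*}(W)$. There is one further column for each period $T$, namely the homology of the manifold $L_T$ of $T$-periodic points, shifted up by the Robbin--Salamon index minus $\frac12\dim(L_T/S^1)$. The differentials lower the degree by one and strictly lower the period.

The link of a weighted homogeneous polynomial has a contact form with Reeb flow $x_i\mapsto e^{2\pi\sqrt{-1}q_iT}x_i$, and these hypotheses hold for its Milnor fibre. Along an orbit, the ambient $\C^{n+1}$ splits into three parts: the contact distribution, the line spanned by the invariant Euler field, and the normal line of $X$. In the trivialisation given by $dF$, the normal line turns once per unit time. So the Robbin--Salamon index is $\delta_T$. By \eqref{eq:delta}, column $T$ has Poincar\'e polynomial
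\begin{equation}\label{eq:column}
t^{2\sigma(T^-)+n+1}P(L_T).
\end{equation}

\begin{lem}\label{lem:squeeze}
We have $b_k(t)=h_kt^{\delta_k}$ for every $k\geq1$.
\end{lem}

\begin{proof}
Apply the spectral sequence to $V^{(r)}$ with $r\geq1$. We keep $\sigma$, $\delta_k$ and $I_k$ for the data of $F$. Adding $2r$ squares replaces $\sigma(T)$ by $\sigma_r(T)=\sigma(T)+2r\fl{T/2}$ and $\delta_k$ by $\delta_k+2rk$. By the Thom--Sebastiani theorem, it does not change $h_k$. The list of periods $0=T_0<T_1<\cdots$ contains all positive even integers and does not depend on $r$.

\emph{Step 1: the first page.} By \eqref{eq:column} and Lemma \ref{lem:loci}, a column $T>0$ consists of:
\begin{itemize}
\item a \emph{bottom class} in degree $2\sigma_r(T^-)+n+1$;
\item a \emph{top class} in degree $2\sigma_r(T)+n$;
\item if $T=k$ is an integer, further classes contributing $(1+t)h_kt^{\delta_k+2rk}$.
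\end{itemize}
Column $0$ contributes $\mu+t^n$, and we regard $t^n$ as its top class.

Pair the top class of column $T_j$ with the bottom class of column $T_{j+1}$. Put $k=2\fl{T_j/2}+1$, which is the only integer that could lie strictly between these periods. Suppose that it does, and that $I_k=\emptyset$. Then $\sigma_r$ drops by one at $k$, and the pair contributes $(1+t)t^{\delta_k+2rk}$, in agreement with $h_k=1$. In every other case, $\sigma_r$ is constant on $[T_j,T_{j+1})$ by Lemma \ref{lem:loci}, and the pair contributes $(1+t)t^{2\sigma(T_j)+3+2rk}$. So the first page has Poincar\'e series
\begin{equation}\label{eq:E1}
\mu+(1+t)\sum_{k\geq1}t^{2rk}\big(h_kt^{\delta_k}+\rho_k(t)\big).
\end{equation}
Here $\rho_k$ is independent of $r$ and vanishes for even $k$. Its exponents are odd and of size $O(k)$.

\emph{Step 2: separating the weights.} By Theorem \ref{thm:input} and Lemma \ref{lem:weights}, for large $r$ the limit of the spectral sequence has Poincar\'e series
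\begin{equation}\label{eq:Einf}
\mu+(1+t)\sum_{k\geq1}t^{2rk}\,b_k(t).
\end{equation}
The difference between \eqref{eq:E1} and \eqref{eq:Einf} is $1+t$ times a series with nonnegative coefficients, which records the ranks of the differentials.

There is a constant $K$ such that the $k$th summands of both series lie in degrees between $(2r-K)k$ and $(2r+K)k$. Fix $k$. Choose $r$ so large that this range is at distance at least two from degree $0$ and from the ranges of all other summands. We conclude that, coefficient by coefficient,
\begin{equation}\label{eq:bound}
b_k(t)\leq h_kt^{\delta_k}+\rho_k(t).
\end{equation}

\emph{Step 3: parity.} Suppose that $\delta_k$ is even or $h_k=0$. By \eqref{eq:bound}, the even part of $b_k$ is at most $h_kt^{\delta_k}$. By Lemma \ref{lem:euler}, $b_k(-1)=h_k$. So the even part attains its bound and the odd part vanishes.

Suppose instead that $\delta_k$ is odd and $h_k>0$. Then $b_k$ has only odd exponents, and Lemma \ref{lem:euler} gives $b_k(1)=h_k$. If $k$ is even, then $\rho_k=0$ and \eqref{eq:bound} finishes the proof.

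It remains to treat odd $k$. Since $|I_k|$ is odd and $h_k>0$, we have $|I_k|=3$. So $\sigma$ jumps by $2$ at $k$ and is nondecreasing on $[k-1,k+1)$, and $\delta_k=2\sigma(k^-)+5$. Look at the $k$th summand of \eqref{eq:E1} and subtract $2rk$ from all degrees. Its classes in columns $T<k$ have degree at most $2\sigma(k^-)+3=\delta_k-2$. Its classes in columns $T>k$ have degree at least $2\sigma(k)+4=\delta_k+3$. Differentials join different columns, so the $h_k$ classes of degree $\delta_k$ in column $k$ survive. Thus $t^{\delta_k}$ has coefficient $h_k$ in $(1+t)b_k$. As $b_k$ has only odd exponents, the same is true in $b_k$. Since $b_k(1)=h_k$, there are no other terms.
\end{proof}

\subsection{Proof of Theorem \ref{thm:formula}}

The inequality for $\delta_k$ is Corollary \ref{cor:gap}. Lemmas \ref{lem:weights} and \ref{lem:squeeze}, now with $r=0$, give
\[\sum_d\dim\HH^d(\cT_3)\,t^{3-d}=\mu+(1+t)\,c_X(t).\]
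By Corollary \ref{cor:gap} the coefficient of $t$ vanishes, so $\HH^2(\cT_3)=0$. In view of Theorem \ref{thm:input}(i), it suffices to deduce that $\cB$ is quasi-isomorphic to $\cT_3$.

Choose a graded $R$-bimodule complement to $\cA$ in $\cB$ and give it weight $1$. Because $\cA$ is a subalgebra, no operation raises weight. So the $A_\infty$-structure is a sum $\sum_{j\geq0}m^{(j)}$, where $m^{(j)}$ lowers weight by $j$. The term $m^{(0)}$ is the trivial extension of $\cA$ by $\cB/\cA$. By Theorem \ref{thm:input}(ii), this is quasi-isomorphic to $\cT_3$, compatibly with weights.

If $j\geq1$ is minimal with $m^{(j)}\neq0$, then $m^{(j)}$ is a Hochschild $2$-cocycle for $m^{(0)}$. It is therefore the coboundary of a cochain which lowers weight by $j$. The corresponding formal diffeomorphism has unipotent linear part. It removes $m^{(j)}$ and does not change the earlier terms. A cochain which lowers weight by $j$ has at least $j$ inputs, so the composite of these diffeomorphisms for $j=1,2,\dots$ converges. It takes the $A_\infty$-structure of $\cB$ to $m^{(0)}$. \qed

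\section{Small modifications}

Let $X$ be as in Theorem \ref{thm:formula}, let $L$ be its link, and let $N$ be a common denominator of the weights. Since $X$ is a rational weighted homogeneous singularity, Flenner's results \cite{Flenner} identify its algebraic and analytic class groups:
\begin{equation}\label{eq:class}
\Cl(X)\cong\Cl(\cO^{\mathrm{an}}_{X,0})\cong H^2(L;\Z).
\end{equation}
As $L=L_N$, these groups have rank $h_N$.

\subsection{The residual singularities}

Let $\pi\colon Y\to X$ be a small modification of the analytic germ, with $Y$ normal. Let $C$ be the reduced fibre over $0$, with $\ell$ irreducible curves. We have $K_Y=\pi^*K_X$, so $Y$ is Gorenstein and terminal. Its singular points $Q_1,\dots,Q_m$ are therefore cDV.

Rationality gives $R^1\pi_*\cO_Y=0$. Hence $C$ is a tree of smooth rational curves, so $[C]=1+\ell\LL$. By the exponential sequence, line bundles near $C$ are classified by $H^2(C;\Z)=\Z^\ell$. In particular, $\pi$ is projective, so $Y=\operatorname{Proj}\bigoplus_{j\geq0}\cO_X(j\Delta)$ for some Weil divisor $\Delta$. By \eqref{eq:class} we may take $\Delta$ to be algebraic, and then $\C^\times$-invariant. So $Y$ is algebraic and the $\C^\times$-action lifts to it.

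The lifted action fixes each $Q_j$, but its weights there need not be positive. Nevertheless, Theorem \ref{thm:formula} applies to these points.

\begin{lem}\label{lem:residual}
Each germ $Q_j\in Y$ is weighted homogeneous.
\end{lem}

\begin{proof}
Embed the germ $S^1$-equivariantly in its Zariski tangent space $\C^4$, with coordinates $y_i$ of weights $w_i\in\Z$. Choose its equation $G$ to be an eigenfunction, of weight $w$. Both $\operatorname{Res}(dy/G)$ and $\pi^*\Omega$ generate the canonical sheaf at $Q_j$, so they have the same weight. Since $a>0$, this gives $\sum_iw_i-w>0$. Euler's identity reads
\[\sum_iw_iy_i\,\partial_iG=wG.\]
If $w\neq0$, then $G$ lies in its Jacobian ideal. By Saito's theorem \cite{Saito}, the germ is weighted homogeneous.

Suppose that $w=0$. The partial derivatives of $G$ form a regular sequence, so the coefficients $w_iy_i$ in Euler's identity lie in the Jacobian ideal. Hence $S^1$ acts trivially on the Jacobian algebra. The Hessian determinant is nonzero in that algebra and has weight $-2\sum_iw_i$. So $\sum_iw_i=0$, which is a contradiction.
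\end{proof}

\subsection{Proof of Theorem \ref{thm:conj}}

(a) Choose a log resolution of $X$ which factors through $Y$. Discrepancies over $X$ and over $Y$ agree, so \eqref{eq:st} gives
\[\st(X,0)=[C\setminus\{Q_1,\dots,Q_m\}]+\sum_j\st(Y,Q_j)=1+\ell\LL+\sum_j\big(\st(Y,Q_j)-1\big).\]
By Lemmas \ref{lem:stringy} and \ref{lem:residual}, this becomes
\[c_X(t)=\frac{\ell\,t^2}{1-t^2}+\sum_jc_{(Y,Q_j)}(t).\]
Multiply by $1+t$ and apply Theorem \ref{thm:formula} to each singularity. The first term on the right becomes $\ell(t^2+t^3+\cdots)$, and we obtain \eqref{eq:add} for all $d\leq1$.

(b) If $X$ has a small resolution, apply (a) with $m=0$. Conversely, suppose that $\dim\SH^d(V)=\ell$ for all $d<0$. Take $N$ so large that $\delta_N=2aN>3$. For $j\geq1$ we have
\[h_{N\pm j}=h_j,\qquad\delta_{N\pm j}=\delta_N\pm\delta_j\]
whenever $N\pm j\geq1$. By Corollary \ref{cor:gap}, no $k\neq N$ contributes to $c_X$ in degrees $\delta_N-1$ or $\delta_N$. Hence
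\[\ell=\dim\SH^{3-\delta_N}(V)=h_N=\operatorname{rank}\Cl(X).\]
By Kawamata \cite{Kawamata}, $X$ has a small $\Q$-factorialisation $Y$, say with $\ell'$ exceptional curves. Intersection with these curves embeds $\Cl(X)\otimes\Q=\Cl(Y)\otimes\Q$ in $\Q^{\ell'}$, so $\ell'\geq\ell$. Part (a) now forces $\ell'=\ell$ and $\SH^d(V_j)=0$ for all $j$ and all $d<0$.

However, for any weighted homogeneous singularity, $I_k$ is empty and $h_k=1$ when $k$ is congruent to $1$ modulo a common denominator of the weights. By Theorem \ref{thm:formula}, each $V_j$ would have symplectic cohomology in infinitely many negative degrees. So $Y$ has no singular points. \qed

\section{Cusps}

\subsection{Proof of Theorem \ref{thm:cusp}}

Let $\cC$ be the orbifold projective line with three orbifold points of orders $p_1,p_2,p_3$. Let $\nu\colon\cC\to\PP^1$ be the map to its coarse space and $\omega$ its canonical bundle. Let $\cA_p$ be the directed Fukaya algebra of the cusp singularity $x^{p_1}+y^{p_2}+z^{p_3}+xyz$. Its \emph{3-Calabi--Yau completion} \cite{Keller} is the tensor algebra
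\[\Pi=\bigoplus_{k\geq0}\Theta^{\otimes_{\cA_p}k},\]
where $\Theta$ is a cofibrant bimodule representing the inverse Serre functor shifted by $[2]$. We use the following results.
\begin{itemize}
\item Li \cite[Theorem 1.2]{Li} presents $V_p$ by attaching handles to a ball along a Legendrian link in $S^5$, and proves that its Chekanov--Eliashberg algebra is quasi-isomorphic to $\Pi$. By the surgery formula \cite{BEE,EkL,CDGG}, $\SH^{3-j}(V_p)\cong\HH_j(\Pi)$.
\item Keating \cite[Section 7]{Keating} proves that the derived category of $\cA_p$ is equivalent to $D^b\operatorname{Coh}(\cC)$. The Serre functor of $\cC$ is $\otimes\,\omega[1]$, so $\Theta$ corresponds to $\otimes\,\omega^{-1}[1]$.
\end{itemize}
In this subsection, degrees are homological. Let $K_k$ be the Hochschild chain complex of $\cA_p$ with coefficients in $\Theta^{\otimes k}$. Cyclic rotation of the $k$ factors gives an action of $\Z/k$ on a model for $K_k$, with generator $\tau$. As for any tensor algebra, there is an exact sequence of bimodules
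\[0\to\Pi\otimes_{\cA_p}\Theta\otimes_{\cA_p}\Pi\to\Pi\otimes_{\cA_p}\Pi\to\Pi\to0.\]
It identifies the Hochschild complex of $\Pi$ with $K_0\oplus\bigoplus_{k\geq1}\operatorname{Cone}(1-\tau\colon K_k\to K_k)$. By directedness, $H_*(K_0)$ lies in degree $0$ and has rank $p_1+p_2+p_3-1$, the Milnor number. Since $\tau$ has finite order, we get
\begin{equation}\label{eq:tensor}
P_{V_p}(t)=p_1+p_2+p_3-1+(1+t)\sum_{k\geq1}\sum_j\dim H_j(K_k)^\tau\,t^j.
\end{equation}

\begin{lem}\label{lem:rotation}
If $k$ is odd, then $H_j(K_k)^\tau\cong H^{k-j}(\cC,\omega^{-k})\oplus H^{k+1-j}(\cC,\omega^{1-k})$. If $k$ is even, then $H_*(K_k)^\tau$ is concentrated in degree $k$ and has rank $\varepsilon_k$.
\end{lem}

\begin{proof}
The complex $K_k$ and its $\Z/k$-action are Morita invariant, so we may form them from perfect complexes on $\cC$. We can do the same on $\nu^{-1}(U)$ for each Zariski open $U\subset\PP^1$, compatibly with restriction. The resulting complex computes $R\Gamma(\nu^{-1}(U),\Delta^*\Delta_*\omega^{-k})[k]$, where $\Delta$ is now the diagonal. So it satisfies descent in $U$, and so does its $\tau$-invariant summand. Since $\PP^1$ has cohomological dimension one, the descent spectral sequence degenerates. It remains to find the $\tau$-invariant parts of the homology sheaves.

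Locally, $\nu^{-1}(U)=[\operatorname{Spec}O/G]$, where $G$ is cyclic of order $p_i$ and rotates a coordinate $u$. The section $\xi=\partial_u$ trivialises $\omega^{-1}$ and transforms by a faithful character of $G$. Put $\Lambda=O\rtimes G$. Then $\Theta$ becomes $\Lambda\xi[1]$, where $\xi\lambda=\theta(\lambda)\xi$. The automorphism $\theta$ is the identity on $O$ and multiplies each $g\in G$ by $\zeta(g)$, for a faithful character $\zeta$.

Rotation carries one copy of $\xi$ from the back of a word to the front, past $k-1$ other copies of odd degree. So $\tau$ acts on $\HH_*(\Lambda,\Lambda\xi^k)[k]$ as $(-1)^{k-1}\theta$. In the usual decomposition
\[\HH_*(\Lambda,\Lambda\xi^k)=\bigoplus_{g\in G}\HH_*(O,Og\xi^k)^G,\]
it therefore acts on the summand of $g$ by the scalar $(-1)^{k-1}\zeta(g)$.

By the Hochschild--Kostant--Rosenberg theorem, the summand $g=1$ gives the sheaf $\nu_*\omega^{-k}$ in degree $k$ and the sheaf $\nu_*\omega^{1-k}$ in degree $k+1$. These are $\tau$-invariant exactly when $k$ is odd.

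For $g\neq1$, the Koszul complex of $u-g(u)$ shows that $\HH_*(O,Og)$ is one-dimensional, in degree zero, and supported at $u=0$. So the summand of $g$ is a skyscraper sheaf in degree $k$, of rank one if $p_i\mid k$ and zero otherwise. It is $\tau$-invariant exactly when $k$ is even and $\zeta(g)=-1$. There is one such $g$ if $p_i$ is even, and none if $p_i$ is odd.
\end{proof}

For $j\geq1$, the line bundle $\nu_*\omega^{-j}$ on $\PP^1$ has degree
\[2j+\sum_i\fl{-j(1-1/p_i)}=-1-g_j,\]
which is negative because $\kappa>0$. So $h^0(\omega^{-j})=0$ and $h^1(\omega^{-j})=g_j$. Note that $g_1=0$. By Lemma \ref{lem:rotation}, the $k$th term of the sum in \eqref{eq:tensor} is
\[t^2\quad(k=1),\qquad g_kt^{k-1}+g_{k-1}t^k\quad(k\geq3\text{ odd}),\qquad\varepsilon_kt^k\quad(k\text{ even}).\]
These add up to $c_p(t)$. The growth rate follows from $g_j=\kappa j+O(1)$. \qed

\begin{rmk}
The borderline case $p=(3,3,3)$ gives a check on our two methods. Here $\omega$ has order three, and the nonzero groups in Lemma \ref{lem:rotation} contribute $t^2$, $2t^3$ and $t^4$ for $k=1,3,5$. This agrees with Example \ref{exm:cubic}, which came from Reeb dynamics.
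\end{rmk}

\subsection{Proof of Corollary \ref{cor:false}}

By Theorem \ref{thm:cusp}, we only need to produce the small resolutions.

\subsubsection{The $cA_2$ and $cA_3$ families}

If $p_1=2$, completing the square in $x$ puts $X_p$ in the form $x'^2+w^2+f(y,z)=0$, with
\[f=y^{p_2}-\tfrac14y^2z^2+z^{p_3}.\]
Such a singularity has a small resolution with $\ell$ exceptional curves when $f=0$ consists of $\ell+1$ smooth branches \cite{Friedman,Katz}. Since $\kappa>0$, the Newton polygon of $f$ has two edges, which meet at $(2,2)$. For $p_3=2m$, one edge gives two smooth branches $y=\pm2z^{m-1}+\cdots$. The other edge gives one smooth branch $y=\frac14z^2+\cdots$ if $p_2=3$, and two smooth branches $z=\pm2y^{l-1}+\cdots$ if $p_2=2l$. So $\ell=2$ and $\ell=3$ respectively.

\subsubsection{The $cD_4$ family}

We use a slice of the universal flop of length two of Curto and Morrison \cite{CM}. Let $m\geq2$ and $u=s^{m-1}$, and consider the germ at $0\in\C^4_{x,y,s,w}$ of
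\[\Phi=w^2+x^3+y^3+2sxy+(xy-s^2)u^2.\]
In the coordinate $z=2s+u^2$, this is $w^2+x^3+y^3+xyz+\eta(z)z^{2m}$ for a unit $\eta$. Choose a unit $\lambda$ with $\eta\lambda^{4m-6}=1$. Rescaling $x,y,z$ by $\lambda^2$ and $w$ by $\lambda^3$ shows that $\{\Phi=0\}\cong X_{(3,3,2m)}$.

Over a small neighbourhood of the origin, define $Y\subset\C^4\times\PP^2_{[a:b:c]}$ by
\begin{align*}
0&=b^2+xa^2+2sac+yc^2,& cx&=ay+bu,\\
cw&=by-(xa+sc)u,& aw&=bx+(sa+yc)u.
\end{align*}
The fibre over the origin is the line $b=0$. The charts $c=1$ and $a=1$ cover $Y$, and they are exchanged by the symmetry $(a,b,c,x,y,w)\mapsto(c,-b,a,y,x,-w)$.

In the chart $c=1$, the third equation eliminates $w$ and the fourth follows from the other three. The first two give
\[x^3+y^3+2sxy+(xy-s^2)u^2=-\big(by-(xa+s)u\big)^2,\]
so $Y$ maps to $\{\Phi=0\}$. Along the fibre over the origin, the first two equations have differentials $a^2dx+dy+2a\,ds$ and $dx-a\,dy$. These are independent for every $a$. So $Y$ is a smooth 3-fold.

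The last three equations are linear in $(a,b,c)$, with matrix
\[\begin{pmatrix}y&u&-x\\xu&-y&w+su\\w-su&-x&-yu\end{pmatrix}.\]
If this has rank at most one, its minors give $y^2=-xu^2$, $x^2=-yu^2$ and $xy=su^2$. Then $s^2u^4=su^6$, which near the origin forces $s=0$. Hence $x=y=0$, and $\Phi=0$ gives $w=0$.

So the proper map $Y\to\{\Phi=0\}$ is injective away from the fibre over the origin. Its target is an irreducible 3-fold germ, smooth away from the origin, so the map is an isomorphism there. It is a small resolution with one exceptional curve. \qed

\subsection{Proof of Theorem \ref{thm:contact}}

The link of a cDV singularity is index positive by McLean \cite{McLean}. So \cite[Proposition 9.17]{CO} implies that the ranks of $\SH^d(V)$ for $d\ll0$ depend only on the contact structure; see \cite[Section 1.1]{EL}. These ranks are bounded in the situation of Theorem \ref{thm:formula} and unbounded in that of Theorem \ref{thm:cusp}. This proves the second assertion.

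For the first, the link determines $(1+t)c_p(t)$ up to adding a polynomial. Summing the series in Theorem \ref{thm:cusp} gives $c_p=\psi-\psi_{p_1}-\psi_{p_2}-\psi_{p_3}$, where $\psi$ is independent of $p$ and
\[\psi_m=\frac{t^{m+1}}{(1-t)(1-t^m)}\quad(m\text{ even}),\qquad\psi_m=\frac{t^{m-1}(1-t+t^2)+t^{2m}}{(1-t)(1-t^{2m})}\quad(m\text{ odd}).\]
It is enough to show that every nontrivial finite combination $\sum_{m\geq2}n_m\psi_m$ with $n_m\in\Z$ has a pole in $\C\setminus\{-1\}$.

Let $M$ be the largest value of $\operatorname{lcm}(2,m)$ for which $n_m\neq0$. If $M=2$, the combination is a multiple of $\psi_2$ and has a pole at $1$. Otherwise, put $\zeta=e^{2\pi\sqrt{-1}/M}$. The only terms which can have a pole at $\zeta$ are $\psi_M$ and, if $M/2$ is odd, $\psi_{M/2}$. They have the same denominator. Their numerators at $\zeta$ are $\zeta$ and $2-\zeta-\zeta^{-1}$ respectively. The first is not real, while the second is real and nonzero, so the poles cannot cancel. \qed

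\end{document}
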